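\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mydef}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\La}{\Lambda}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}

\title{Global smooth solutions of quasilinear Klein-Gordon equations on $\R^2\times\T$ and $\R^2$ with small non-localized data}
\author{Claude}
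\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and scattering for quadratic quasilinear Klein-Gordon equations on $\R^n\times\T^d$, $n\ge2$, $d\ge0$, with data that are small in $H^{s+1}\times H^s$, $s>\frac{n+d}2+8$. No spatial decay of the data and no null condition are assumed. For $n=2$ the earlier global results for such equations required weighted norms, and on $\R^2$ the known lifespan for Sobolev data of size $\ve$ was $e^{c/\ve^2}$. The proof converts the logarithmic failure of the endpoint Strichartz estimate into a loss of $O(\ve^2)$ derivatives which is uniform in time. For the localized data on $\R^2\times\T$ considered by Li, Tao and Yin, we also obtain the decay rate $(1+t)^{-1}$ for all times.
\end{abstract}

\noindent{\bf Keywords:} Quasilinear Klein-Gordon equation, product space, global solution, scattering, modified energy, Strichartz estimate

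\noindent{\bf Mathematics Subject Classification:} 35L70, 35L72, 35B40

\tableofcontents

\section{Introduction}

Let $X=\R^n\times\T^d$ with $n\ge2$, $d\ge0$, $\T=\R/2\pi\ZZ$, and put $D=n+d$. The main examples are $\R^2\times\T$ and $\R^2$. This paper concerns real solutions of
\begin{equation}\label{KG}
\begin{cases}
(\p_t^2-\Delta+1)u=F:=2G^{0j}(\bu)\p_j\p_tu+G^{jk}(\bu)\p_j\p_ku+Q(\bu),\\
(u,\p_tu)(0)=(u_0,u_1)
\end{cases}
\end{equation}
on $[0,\infty)\times X$. Here $\bu=(u,\p_tu,\nabla u)$ and repeated indices are summed from $1$ to $D$. The functions $G^{0j}$, $G^{jk}=G^{kj}$ and $Q$ are real and smooth near the origin, where the $G$'s vanish and $Q$ vanishes to second order. A term $G^{00}(\bu)\p_t^2u$ can be allowed too, since division by $1-G^{00}$ restores the form \eqref{KG}.

With $\La=(1-\Delta)^{1/2}$, the normalized solution and data are
\[
U=\p_tu-i\La u,\qquad U_0=u_1-i\La u_0 .
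\]
We write $A\ls B$ if $A\le CB$, and $A\approx B$ if $A\ls B\ls A$. Our main result is the following.

\begin{thm}\label{thm1}
Let $s>D/2+8$. There are $\bar\ve,A_0>0$ such that if
\begin{equation}\label{small}
\|U_0\|_{H^s(X)}\le\ve\le\bar\ve,
\end{equation}
then \eqref{KG} has a unique global solution $u\in C([0,\infty),H^{s+1})\cap C^1([0,\infty),H^s)$. For all $t\ge0$,
\begin{subequations}
\begin{align}
\|U(t)\|_{H^{s-\delta}}&\ls\delta^{-1/2}\ve\qquad(A_0\ve^2\le\delta\le1),\label{bd1}\\
\|U(t)\|_{H^s}&\ls\ve(1+t)^{A_0\ve^2}.\label{bd2}
\end{align}
\end{subequations}
The solution scatters: there is $V_\infty$ such that $e^{it\La}U(t)\to V_\infty$ in $H^{s'}$ as $t\to\infty$, for every $s'<s$.
\end{thm}

Under \eqref{small} alone even free solutions have no uniform rate of decay. For localized data we recover the linear rate. In the next statement $x$ is the variable in $\R^2$, and $\|\cdot\|_{17/2,1}$ is the sum of the $H^{17/2}$ norms over unit cells (Definition \ref{def}).

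\begin{thm}\label{thm2}
Let $X=\R^2\times\T$ and $s\ge37$. If $\ve$ is small enough and
\begin{equation}\label{loc}
\|U_0\|_{H^s}+\|\w xU_0\|_{H^3}+\|U_0\|_{17/2,1}\le\ve,
\end{equation}
then the solution of Theorem \ref{thm1} satisfies, for all $t\ge0$,
\begin{equation}\label{decay}
\|u(t)\|_{W^{5,\infty}}+\|\p_tu(t)\|_{W^{4,\infty}}\ls\ve(1+t)^{-1}.
\end{equation}
\end{thm}

\begin{remark}
Li, Tao and Yin \cite[Theorem 1.1]{LTY} assume $\|U_0\|_{H^N}+\|U_0\|_Z\le\ve$ on $\R^2\times\T$, where $N\ge220$ and $Z$ is a weighted norm. Up to time $e^{c/\ve^2}$ they obtain existence, decay at the rate $(1+t)^{-1}$, and the bound $C\ve(1+t)^{C\ve}$ in $H^N$. Theorem \ref{thm1} gives an infinite lifespan, drops the $Z$-norm, lowers $N\ge220$ to $s>19/2$, replaces the exponent $C\ve$ by $C\ve^2$, and adds scattering. Their hypothesis implies \eqref{loc} (see Section \ref{secZ}), so their decay estimate holds for all times as well.
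\end{remark}

\begin{remark}
To our knowledge Theorem \ref{thm1} is new already on $\R^2$. The closest result there is due to Hou and Yin \cite{HY}. They prove the lifespan bound $e^{c/\ve^2}$ for data small in $H^{N+1}\times H^N$, $N\ge11$, and global existence if $N\ge12$ and $\w x^\alpha U_0$ is also small in $L^2$ for some $\alpha>0$. Theorem \ref{thm1} settles the case $\alpha=0$.
\end{remark}

\begin{remark}
We do not prove that the top norm $\|U(t)\|_{H^s}$ stays bounded, and we do not claim that the threshold $D/2+8$ is optimal.
\end{remark}

We review the earlier work according to the type of data.

\smallskip
$\bullet$ {\bf Localized data on $\R^n$.}
Global existence of small solutions goes back to Klainerman \cite{K} and Shatah \cite{S} for $n\ge3$. For $n=2$ see Simon and Taflin \cite{ST} and Ozawa, Tsutaya and Tsutsumi \cite{OTT}, and for the related Euler-Poisson system see Ionescu and Pausader \cite{IP}.

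\smallskip
$\bullet$ {\bf Sobolev data on $\R^n$.}
Delort and Fang \cite{DF} obtained almost global solutions of semilinear equations with a null condition. Schottdorf \cite{Sc} proved global existence for $n\ge2$ when the quadratic nonlinearity contains no derivatives. For quasilinear equations, \cite{HY} gives global existence when $n\ge3$, besides the two-dimensional results quoted above. For $n=1$ see Huang, Ifrim and Tataru \cite{HIT}.

\smallskip
$\bullet$ {\bf Data on product spaces.}
Power nonlinearities were studied by Hari and Visciglia \cite{HV}. For quasilinear equations, Li, Tao and Yin went on from \cite{LTY} to prove global existence on $\R^2\times\T$ for data small in weighted spaces; we rely on the accounts of that work in the introductions of \cite{HY,XZ}. Theorem \ref{thm2} may overlap with it, and is included to complete the comparison with \cite{LTY}. The main new point of this paper is the absence of weights in Theorem \ref{thm1}.

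\smallskip
$\bullet$ {\bf Sobolev data for other two-dimensional flows.}
Ifrim and Tataru conjectured that cubic quasilinear dispersive flows in two and more dimensions have global scattering solutions for small non-localized data. See \cite{IT,IPT1} for Schr\"odinger flows and \cite{IPT2} for gravity water waves. Equation \eqref{KG} is cubic after a normal form, so Theorem \ref{thm1} is a Klein-Gordon instance of this prediction.

\medskip
Here is the idea of the proof. A normal form correction of the energy leads to an inequality of the type $E'\ls\|U\|_{W^{k,\infty}}^2E$, as in \cite{HY}. With two dispersive directions the $L^2_tL^\infty$ Strichartz estimate fails by a factor $(\log t)^{1/2}$, which produces the time $e^{c/\ve^2}$. We work instead with a family of energies $E_R\approx\|m_RU\|_{L^2}^2$, where the multiplier $m_R$ has order $s$ below frequency $R$ and a lower order $\sigma$ above it. We prove, schematically,
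\[
|E_R'|\ls\|\La^\sigma U\|_{L^q}^2\|m_RU\|_{L^p}^2,\qquad \frac1p+\frac1q=\frac12,
\]
uniformly in $R$ and $q$. The $L^p_tL^q$ norm of $\La^\sigma U$ is $O(\sqrt q\,\ve)$ on the whole time axis. We interpolate the last factor between $L^2$ and $L^6$. This costs $R^{C/q}$, which is bounded for $q\approx\log R$, and it supplies exactly the missing integrability in time. The outcome is $E_R\ls\ve^2R^{C\ve^2}$ for all times. Only $O(\ve^2)$ derivatives are lost, which leaves enough to close the Strichartz bounds at the level $\sigma$.

Optimizing over $q$ in a differential inequality is Yudovich's device \cite{Y}; see \cite{La} for its use for semilinear wave equations. The resulting loss of regularity resembles that in \cite{BC}. The normal form is Shatah's \cite{S}, and the bounds on its phase come from \cite{IP}. Correcting the energy rather than the unknown is the modified energy method \cite{HITW,HIT}. A near-endpoint $L^p_tL^\infty$ estimate with an explicit constant appears in \cite[Lemma 2.2]{HY}.

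Sections 2 and 3 set up the spaces and the basic estimates. Section 4 deduces Theorem \ref{thm1} from two propositions, which are proved in Sections 5 and 6. Section 7 proves Theorem \ref{thm2}. The multilinear and dispersive estimates are proved in the appendices.

\section{Definitions and function spaces}

Since $s>D/2+8$, we can fix numbers
\begin{equation}\label{param}
\kappa>D/2,\qquad \nu>1,\qquad \sigma=\kappa+4,\qquad s_*=\sigma+2\nu+2<s .
\end{equation}
Constants may depend on these numbers, on $s$ and $X$, and on the nonlinearity. They never depend on time, on $\ve$, on the parameter $R$ below, or on Lebesgue exponents. The exponents $p$ and $q$ are always related by $1/p+1/q=1/2$, so that
\[
\frac1{p'}=\frac12+\frac1q=\frac1p+\frac2q .
\]

\subsection{Fourier transformation and symbols}

We write points of $X$ as $z=(x,y)$ with $x\in\R^2$ and $y\in Y=\R^{n-2}\times\T^d$. The dual variable is $\zeta=(\xi,\eta)\in\R^n\times\ZZ^d$. The same letter denotes a function of $\zeta$ and its Fourier multiplier; thus $\La(\zeta)=\w\zeta=(1+|\zeta|^2)^{1/2}$. We put $(f,g)=\int_Xf\bar g$.

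All symbols are smooth functions of frequencies in $\R^D$. We write
\[
a\prec A\quad\text{if}\quad|\p^\alpha a|\le C_\alpha A\ \text{ for every multi-index }\alpha\ge0 .
\]
If $a\prec A_1+A_2$ with $0<A_i\prec A_i$, then $a$ is the sum of the symbols $aA_i/(A_1+A_2)\prec A_i$. Hence the terms of such a bound can be treated separately. A \emph{standard symbol of order $j$} is a function $e$ with $|\p^\alpha e|\ls\w\zeta^{j-|\alpha|}$. With $d\zeta$ normalized so that $T_1$ is the pointwise product, set
\[
T_a(f_1,\dots,f_k)=\int e^{iz\cdot(\zeta_1+\dots+\zeta_k)}a(\zeta_1,\dots,\zeta_k)\prod_i\hat f_i(\zeta_i)\,d\zeta_i,
\qquad I_a(f_1,f_2,f_3)=\int_XT_a(f_1,f_2)f_3 .
\]
In $I_a$ we regard $a$ as a function on the plane $\zeta_1+\zeta_2+\zeta_3=0$, so that the three slots play the same role. Integration by parts gives, for $j=1,2$ and each slot $r$,
\begin{equation}\label{xcomm}
x_jT_a(f_1,\dots,f_k)=T_a(f_1,\dots,x_jf_r,\dots,f_k)+T_{i\p_{\xi_{r,j}}a}(f_1,\dots,f_k).
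\end{equation}

\subsection{Weights and localized norms}

A \emph{weight} is an even positive function $w$ on $\R^D$ with $w\prec w$ and $w(\zeta+\zeta')\ls\w{\zeta'}^Cw(\zeta)$. Products and quotients of weights are weights. Put $\|f\|_{H^w}=\|w\hat f\|_{L^2}$. Multiplication by a function in $C_c^\infty(\R^2_x)$ is bounded on $H^w$, uniformly over its translates.

Fix $0\le\chi\in C_c^\infty(\R^2)$ such that the translates $\chi_l(x)=\chi(x-l)$, $l\in\ZZ^2$, sum to $1$. Let $\tilde\chi_l=\sum_{|l'-l|\le C}\chi_{l'}$, with $C$ so large that $\tilde\chi_l\chi_l=\chi_l$.

\begin{mydef}\label{def}
For a weight $w$ and $1\le r\le\infty$, let
\[
\|f\|_{w,r}=\big\|\,\|\chi_lf\|_{H^w}\big\|_{\ell^r(l\in\ZZ^2)} .
\]
When $w=\w\zeta^\gamma$ with $\gamma\in\R$, we write $\|f\|_{\gamma,r}$.
\end{mydef}

These are Wiener amalgam norms. They increase with $w$, decrease with $r$, and are log-convex in $1/r$. For $R\ge1$ we use the weight
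\begin{equation}\label{m}
m=m_R=\w\zeta^s\big(1+\w\zeta^2/R^2\big)^{-(s-\sigma)/2}\approx\w\zeta^\sigma\min(\w\zeta,R)^{s-\sigma}.
\end{equation}
Uniformly in $R$,
\begin{equation}\label{mprop}
|\p^\alpha m|\ls\w\zeta^{-|\alpha|}m,\qquad
\Big(\frac{\w\zeta}{\w{\zeta'}}\Big)^\sigma\le\frac{m(\zeta)}{m(\zeta')}\le\Big(\frac{\w\zeta}{\w{\zeta'}}\Big)^s\quad(|\zeta|\ge|\zeta'|).
\end{equation}

\subsection{Phases and paraproducts}

With $U_+=U$ and $U_-=\bar U$ we have
\begin{equation}\label{Ueq}
(\p_t\pm i\La)U_\pm=F,\qquad\p_tu=\tfrac12(U_++U_-),\qquad u=\tfrac i2\La^{-1}(U_+-U_-).
\end{equation}
Thus $\bu$ is obtained from $U_\pm$ by standard multipliers of order $0$. The letter $G$ stands for any of $G^{0j}(\bu)$, $G^{jk}(\bu)$. Let $G_1$ be its linear part and $Q_2$ the quadratic part of $Q$. Let $F_2$ be $F$ with $G,Q$ replaced by $G_1,Q_2$, and let $F_3=F-F_2$. For $\iota\in\{+,-\}^3$ the phase is
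\[
\Phi_\iota=\iota_1\w{\zeta_1}+\iota_2\w{\zeta_2}+\iota_3\w{\zeta_3},\qquad\zeta_1+\zeta_2+\zeta_3=0 .
\]

Take a real $\varphi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and define
\[
\psi(\zeta_1,\zeta_2)=\varphi\Big(\frac{20\w{\zeta_1}}{\w{\zeta_2+\zeta_1/2}}\Big),\qquad\Pi_gf=T_\psi(g,f).
\]
Then $\psi\prec1$, $\nabla\psi\prec\w{\zeta_2}^{-1}$, and $\psi$ is supported in
\[
\mathcal R=\{10\w{\zeta_1}\le\w{\zeta_2+\zeta_1/2}\}.
\]
On $\mathcal R$ we have $9\w{\zeta_1}\le\w{\zeta_2}$. The adjoint and the complex conjugate of the operator $T_a(g,\cdot)$ have the form $T_{a'}(\bar g,\cdot)$, with
\begin{equation}\label{adj}
a'=\bar a(-\zeta_1,\zeta_1+\zeta_2)\qquad\text{and}\qquad a'=\bar a(-\zeta_1,-\zeta_2)
\end{equation}
respectively. Both substitutions preserve $\mathcal R$ and $\psi$. In particular $\Pi_g$ is real and self-adjoint when $g$ is real.

\section{Some preliminary estimates}

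The first lemma is proved in Appendix A.

\begin{lem}[Multilinear estimate]\label{multi}
Let $k\ge1$, let $w_0,w$ be weights, and suppose that
\[
a\prec\frac{w(\zeta_k)}{w_0(\zeta_1+\dots+\zeta_k)}\prod_{i<k}\w{\zeta_i}^{\gamma_i}.
\]
If $1\le r_i\le\infty$ and $1/r_0\le1/r_1+\dots+1/r_k$, then
\[
\|T_a(f_1,\dots,f_k)\|_{w_0,r_0}\ls\|f_k\|_{w,r_k}\prod_{i<k}\|f_i\|_{\kappa+\gamma_i,r_i}.
\]
\end{lem}

The case $k=1$ gives $\|f\|_{w,r}\approx\|wf\|_{0,r}$. Hence $\|f\|_{w,2}\approx\|f\|_{H^w}$ and $|(f,g)|\ls\|f\|_{w,r}\|g\|_{1/w,r'}$. Consequently, if $a\prec\w{\zeta_1}^\gamma w_2(\zeta_2)w_3(\zeta_3)$ and $\sum1/r_i\ge1$, then
\begin{equation}\label{tri}
|I_a(f_1,f_2,f_3)|\ls\|f_1\|_{\kappa+\gamma,r_1}\|f_2\|_{w_2,r_2}\|f_3\|_{w_3,r_3},
\end{equation}
and likewise with the slots permuted. If $w(\zeta_1+\zeta_2)\ls w(\zeta_1)+w(\zeta_2)$, the lemma also gives
\begin{equation}\label{prod}
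\|fg\|_{w,r_0}\ls\|f\|_{\kappa,r_1}\|g\|_{w,r_2}+\|f\|_{w,r_3}\|g\|_{\kappa,r_4},
\qquad\frac1{r_0}\le\min\Big(\frac1{r_1}+\frac1{r_2},\frac1{r_3}+\frac1{r_4}\Big).
\end{equation}

\begin{lem}[Composition]\label{moser}
Let $\|U\|_{H^\sigma}$ be small, let $w=m_R$ or $w=\w\zeta^\gamma$ with $\sigma\le\gamma\le s$, and let $r_0\ge1$, $r_1,r_2\ge2$. If $\Psi$ is smooth and vanishes to order $k\ge1$ at $0$, and $1/r_0\le(k-1)/r_1+1/r_2$, then
\begin{equation}\label{comp}
\|\Psi(\bu)\|_{w,r_0}\ls\|U\|_{\sigma,r_1}^{k-1}\|U\|_{w,r_2}.
\end{equation}
Under the same condition on the exponents, with $k=2$ and $k=3$ respectively,
\begin{equation}\label{Fest}
\|F\|_{w/\La,r_0}\ls\|U\|_{\sigma,r_1}\|U\|_{w,r_2},\qquad
\|F_3\|_{w/\La,r_0}\ls\|U\|_{\sigma,r_1}^2\|U\|_{w,r_2}.
\end{equation}
\end{lem}

\begin{proof}
We first show that $\|\Psi(g)\|_{H^w}\ls\|g\|_{H^\sigma}^{k-1}\|g\|_{H^w}$ for real $g$ small in $H^\sigma$. Let $k=1$. For $w=\w\zeta^\gamma$ this is the classical Moser estimate, and it is also classical that $g\mapsto\Psi(g)$ is Lipschitz on a small ball of $H^\sigma$; see \cite[Section 2.8]{BCD}. For $w=m_R$, let $g_\flat$ be the part of $g$ with $\w\zeta\le R$. By \eqref{m},
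\begin{align*}
\|\Psi(g)\|_{H^m}&\ls\|\Psi(g_\flat)\|_{H^s}+R^{s-\sigma}\|\Psi(g)-\Psi(g_\flat)\|_{H^\sigma}\\
&\ls\|g_\flat\|_{H^s}+R^{s-\sigma}\|g-g_\flat\|_{H^\sigma}\ls\|g\|_{H^m}.
\end{align*}
For $k\ge2$, write $\Psi(g)=\sum_{|\alpha|=k-1}g^\alpha\Psi_\alpha(g)$ with $\Psi_\alpha(0)=0$, and use \eqref{prod} with all exponents equal to $2$.

Since $\chi_l\Psi(\bu)=\chi_l\Psi(\tilde\chi_l\bu)$, H\"older's inequality in $l$ now gives \eqref{comp}. Finally, $F$ is a sum of $Q$ and of products of $G$ with components of $\nabla\bu$. The same holds for $F_3$ with $Q-Q_2$ and $G-G_1$. So \eqref{Fest} follows from \eqref{comp} and from \eqref{prod} with the weight $w/\La$.
\end{proof}

The next lemma is essentially \cite[Lemma 5.1]{IP}. We include a proof valid in every dimension.

\begin{lem}[Phase]\label{phase}
For every $\iota$ we have $1/\Phi_\iota\prec1/|\Phi_\iota|$ and $1/|\Phi_\iota|\le8\min_i\w{\zeta_i}$.
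\end{lem}

\begin{proof}
If the signs are equal, then $|\Phi_\iota|\ge3$ and its derivatives are bounded. Otherwise we may assume $\Phi=\lambda_1+\lambda_2-\lambda_3$, where $\lambda_i=\w{\zeta_i}$. Consider the unit vectors $\omega_i=(1,\zeta_i)/\lambda_i$, $i=1,2$, and $\omega_3=(1,-\zeta_3)/\lambda_3$. Taking the scalar product of $\lambda_3\omega_3=\lambda_1\omega_1+\lambda_2\omega_2-(1,0)$ with $\omega_3$, we find
\[
\Phi=\frac1{\lambda_3}+\frac{\lambda_1}2|\omega_1-\omega_3|^2+\frac{\lambda_2}2|\omega_2-\omega_3|^2 .
\]
If $\lambda_i\le\lambda_3/2$, then $|\omega_i-\omega_3|\ge1/(2\lambda_i)$. If not, then $1/\lambda_3>1/(2\lambda_i)$. So $\Phi\ge1/(8\lambda_i)$ for all $i$. In the coordinates $\zeta_1,\zeta_2$ we have
\[
|\nabla_{\zeta_i}\Phi|\le|\omega_i-\omega_3|\le(2\Phi/\lambda_i)^{1/2}\le4\Phi .
\]
Higher derivatives are $O(\sum1/\lambda_i)=O(\Phi)$. Thus $\Phi\prec\Phi$, and hence $1/\Phi\prec1/\Phi$.
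\end{proof}

The following estimate is proved in Appendix B.

\begin{lem}[Dispersive estimate]\label{disp}
For $2\le q\le\infty$ and fixed $\gamma\in\R$,
\[
\|e^{-it\La}f\|_{\gamma,q}\ls\w t^{-2/p}\|f\|_{\gamma+2\nu,q'} .
\]
\end{lem}

\begin{lem}[Strichartz estimates near the endpoint]\label{stri}
Let $(\p_t+i\La)W=\cC$ for $t\ge0$. For $6\le q<\infty$,
\begin{equation}\label{str}
\big\|\,\|W\|_{\sigma,q}\big\|_{L^p_t}\ls\sqrt q\,\Big(\|W(0)\|_{H^{\sigma+\nu}}+\big\|\,\|\cC\|_{\sigma+2\nu,6/5}\big\|_{L^{3/2}_t}\Big).
\end{equation}
If the bracket is finite, then the left side is $o(\sqrt q)$ as $q\to\infty$, and $e^{it\La}W(t)$ converges in $L^2$ as $t\to\infty$.
\end{lem}

\begin{proof}
By Lieb's sharp Hardy-Littlewood-Sobolev inequality \cite{Li}, convolution with $|t|^{-2/p}$ maps $L^{p'}(\R)$ to $L^p(\R)$ with norm
\[
\pi^{2/p-1/2}\,\Gamma(1/q)/\Gamma(1-1/p)\ls q .
\]
Lemma \ref{disp} and the $TT^*$ argument therefore give \eqref{str} when $\cC=0$. The dual of the case $(p,q)=(3,6)$ is
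\[
\Big\|\int_Je^{it\La}\cC\,dt\Big\|_{H^{\sigma+\nu}}\ls\big\|\,\|\cC\|_{\sigma+2\nu,6/5}\big\|_{L^{3/2}(J)}
\]
for any interval $J$. This proves the convergence of $e^{it\La}W$. It also bounds the non-retarded Duhamel operator from $L^{3/2}_t$ to $L^p_t$ by $C\sqrt q$. By the Christ-Kiselev lemma \cite{CK}, restricting the integration to earlier times multiplies this bound by a constant that depends only on a positive lower bound for $2/3-1/p$. Since $2/3-1/p\ge1/6$, \eqref{str} follows.

If $W(0)$ and $\cC$ are smooth and compactly supported, Lemma \ref{disp} gives $\|W(t)\|_{\sigma,q}\le C_W\w t^{-2/p}$ with $C_W$ independent of $q$. The left side of \eqref{str} is then bounded in $q$. Such data are dense for the norm in the bracket, so \eqref{str} yields the $o(\sqrt q)$ statement.
\end{proof}

\section{Two propositions and the proof of Theorem \ref{thm1}}

In both propositions, $u\in C([0,T),H^{s+1})\cap C^1([0,T),H^s)$ solves \eqref{KG}, $0<T\le\infty$, and
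\begin{equation}\label{boot}
\sup_{0\le t<T}\|U(t)\|_{H^{s_*}}\le\ve_1
\end{equation}
with $\ve_1$ sufficiently small. We put $\cS_q=\big\|\,\|U\|_{\sigma,q}\big\|_{L^p([0,T))}$.

\begin{prop}[Space-time bounds]\label{P1}
We have $\cS_q\ls\sqrt q\,\ve_1$ for $6\le q<\infty$. If $T=\infty$, then $\cS_q=o(\sqrt q)$ as $q\to\infty$, and $e^{it\La}U(t)$ converges in $L^2$ as $t\to\infty$.
\end{prop}

\begin{prop}[Quartic energy inequality]\label{P2}
For every $R\ge1$ there is a $C^1$ function $E_R(t)\approx\|U(t)\|^2_{H^{m_R}}$ such that, for all $6\le q\le\infty$,
\begin{equation}\label{energy}
|E_R'(t)|\ls\|U(t)\|_{\sigma,q}^2\|U(t)\|_{m_R,p}^2 .
\end{equation}
The constants are independent of $R$ and $q$.
\end{prop}

We also use the classical local theory, see \cite{HKM} and \cite[Chapter 6]{H}. It carries over from $\R^D$ to $X$ by finite speed of propagation.

\begin{prop}[Local existence]\label{P3}
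Let $s>D/2+1$. There is $c>0$ such that for $U_0\in H^s$ with $\|\bu(0)\|_{L^\infty}\le c$, problem \eqref{KG} has a unique local solution in $C(H^{s+1})\cap C^1(H^s)$. It extends past a finite time $T$ if $\|\bu\|_{L^\infty}\le c$ and $\|U\|_{H^s}$ is bounded on $[0,T)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\ve>0$ and $\ve_1=A\ve$, where $A\ge2$ is chosen in Step 2. Until then the constants do not depend on $A$, and we assume that $A^3\ve^2\le1$ and that $\ve_1$ is small. Let $T>0$ be maximal such that the solution exists on $[0,T)$ and satisfies \eqref{boot}.

\smallskip
{\bf Step 1: A bound for $E_R$ that is uniform in time.}
Given $R\ge1$, take $q=6+\log R$. We have $\frac1p=\frac3q\cdot\frac16+(1-\frac3q)\frac12$ and $m_R\le R^{s}\w\zeta^\sigma$. Since $R^{3s/q}\le e^{3s}$, H\"older's inequality gives
\[
\|U\|_{m_R,p}\le\|U\|_{m_R,6}^{3/q}\|U\|_{m_R,2}^{1-3/q}\ls\|U\|_{\sigma,6}^{3/q}E_R^{(1-3/q)/2}.
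\]
Put $h=1+E_R/\ve^2$, so that $1\le h(0)\ls1$. By \eqref{energy},
\[
\frac d{dt}h^{3/q}\le\frac Cq\|U\|_{\sigma,q}^2\big(\ve^{-1}\|U\|_{\sigma,6}\big)^{6/q}.
\]
We integrate and use H\"older's inequality in time with the exponents $p/2$ and $q/2$. Since $\cS_6\ls A\ve$ by Proposition \ref{P1},
\[
h(t)^{3/q}\le h(0)^{3/q}+\frac Cq\cS_q^2(\cS_6/\ve)^{6/q}\le h(0)^{3/q}\Big(1+\frac{CA\cS_q^2}q\Big).
\]
Raising this to the power $q/6$, we obtain
\begin{equation}\label{key}
\sup_{0\le t<T}\|U(t)\|_{H^{m_R}}\ls\ve\exp(CA\cS_q^2),\qquad q=6+\log R .
\end{equation}

{\bf Step 2: Improving \eqref{boot}.}
By Proposition \ref{P1}, the right side of \eqref{key} is $\ls\ve R^{C_1A^3\ve^2}$. So the part of $U(t)$ with $R\le\w\zeta<2R$ has $L^2$ norm $\ls\ve R^{-s+C_1A^3\ve^2}$. Summing squares over dyadic $R$ gives, with some $C_2\ge1$,
\begin{equation}\label{unif}
\sup_{0\le t<T}\|U(t)\|_{H^{s-\delta}}\le C_2\delta^{-1/2}\ve\qquad(2C_1A^3\ve^2\le\delta\le1).
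\end{equation}
Let $\delta_*=\min(1,s-s_*)$ and $A=2C_2\delta_*^{-1/2}$. For $\bar\ve$ small we may take $\delta=\delta_*$. Then \eqref{boot} holds with $\ve_1/2$ in place of $\ve_1$.

\smallskip
{\bf Step 3: The top norm.}
For $t<T$ and $q=6+\log(1+t)$,
\[
\int_0^t\|U\|_{\sigma,\infty}^2\,d\tau\le t^{2/q}\cS_q^2\ls\ve^2\big(1+\log(1+t)\big).
\]
We apply \eqref{energy} with the exponents $(p,q)=(2,\infty)$, use Gronwall's inequality, and let $R\to\infty$. Since $m_R$ increases to $\w\zeta^s$, this proves \eqref{bd2} on $[0,T)$. If $T$ were finite, Proposition \ref{P3} and Step 2 would extend both the solution and \eqref{boot} past $T$. Hence $T=\infty$, and \eqref{bd1} is \eqref{unif}.

\smallskip
{\bf Step 4: Scattering.}
Now $\cS_q^2=o(q)$, so the right side of \eqref{key} is $R^{o(1)}$ as $R\to\infty$. As in Step 2, $U$ is bounded in $H^{s'}$ for every $s'<s$. The convergence of $e^{it\La}U(t)$ in $L^2$ then implies its convergence in all these spaces, by interpolation.
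\end{proof}

\section{Proof of Proposition \ref{P1}}

By \eqref{Ueq}, $F_2=\sum_{\iota_1,\iota_2}T_c(U_{\iota_1},U_{\iota_2})$ with symbols $c=c_{\iota_1\iota_2}\prec\w{\zeta_1}+\w{\zeta_2}$. Put $b=b_{\iota_1\iota_2}=ic/\Phi_{(\iota_1,\iota_2,-)}$. By Lemma \ref{phase},
\begin{equation}\label{b}
b\prec\w{\zeta_1}\w{\zeta_2}.
\end{equation}
Define $B=\sum T_b(U_{\iota_1},U_{\iota_2})$ and $W=U-B$. Then \eqref{Ueq} gives
\begin{equation}\label{W}
(\p_t+i\La)W=\cC:=F_3-\sum_{\iota_1,\iota_2}\big(T_b(F,U_{\iota_2})+T_b(U_{\iota_1},F)\big).
\end{equation}
For $\gamma\ge0$ and exponents as in \eqref{prod}, Lemma \ref{multi} yields
\begin{equation}\label{Tb}
\|T_b(f,g)\|_{\gamma,r_0}\ls\|f\|_{\kappa+1,r_1}\|g\|_{\gamma+1,r_2}+\|f\|_{\gamma+1,r_3}\|g\|_{\kappa+1,r_4}.
\end{equation}
In particular $\|W(0)\|_{H^{\sigma+\nu}}\ls\ve_1$. Also $\|B\|_{\sigma,q}\ls\|U\|_{\kappa+1,q}\|U\|_{\sigma+1,\infty}\ls\ve_1\|U\|_{\sigma,q}$, so that
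\begin{equation}\label{UW}
\|U\|_{\sigma,q}\le2\|W\|_{\sigma,q}\qquad(2\le q\le\infty).
\end{equation}
For $\sigma\le\gamma\le s-2$ and $6\le q\le\infty$, \eqref{Fest} gives
\[
\|F\|_{\kappa+1,q/2}\ls\|U\|_{\sigma,q}^2,\qquad\|F\|_{\gamma+1,p'}\ls\|U\|_{\sigma,q}\|U\|_{H^{\gamma+2}} .
\]
Inserting these bounds in \eqref{Tb}, and using \eqref{Fest} for $F_3$, we get
\begin{equation}\label{C}
\|\cC\|_{\gamma,r}\ls\|U\|_{\sigma,q}^2\|U\|_{H^{\gamma+2}},\qquad\frac1r=\frac2q+\frac12 .
\end{equation}

Take $q=6$ and $\gamma=\sigma+2\nu$ in \eqref{C}, so that $r=6/5$ and $\gamma+2=s_*$. The $L^{3/2}_t$ norm of $\|\cC\|_{\sigma+2\nu,6/5}$ is then $\ls\ve_1\cS_6^2$. Lemma \ref{stri}, with $\cC$ extended by zero, and \eqref{UW} give
\[
\cS_q\ls\sqrt q\,\ve_1(1+\cS_6^2).
\]
The same inequality holds on every $[0,T']$ with $T'<T$. On such intervals $\cS_6$ is finite, depends continuously on $T'$, and vanishes for $T'=0$. Hence $\cS_6\ls\ve_1$, and therefore $\cS_q\ls\sqrt q\,\ve_1$.

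Let $T=\infty$. Lemma \ref{stri} and \eqref{UW} show that $\cS_q=o(\sqrt q)$ and that $e^{it\La}W$ converges in $L^2$. The function $t\mapsto\|U(t)\|_{\sigma,6}$ belongs to $L^3$. It is Lipschitz because $\p_tU$ is bounded in $H^\sigma$, so it tends to zero. Thus $\|B\|_{L^2}\ls\|U\|_{\kappa+1,6}\|U\|_{H^1}\to0$, and $e^{it\La}U$ converges in $L^2$. \qed

\section{Proof of Proposition \ref{P2}}

Fix $R$ and write $m=m_R$. Set
\[
\mu=\|U\|_{\sigma,q}\ls\ve_1,\qquad\rho=\|U\|_{m,p},\qquad\cU=mU=v-i\theta,
\]
where $v=m\p_tu$ and $\theta=\La mu$ are real. Then $\|v\|_{0,p}+\|\theta\|_{0,p}\ls\rho$. We write $\alpha\equiv\beta$ if $|\alpha-\beta|\ls\mu^2\rho^2$. We shall construct $E_R=E^{(0)}+E^{(1)}+E^{(2)}$, independent of $q$, with $E_R'\equiv0$. Since $R$ is finite, $\cU\in C^1([0,T),H^3)$, which justifies the differentiations below.

By \eqref{Fest},
\begin{equation}\label{F2}
\|F\|_{\sigma-1,q/2}\ls\mu^2,\qquad\|F\|_{m/\La,2}\ls\mu\rho .
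\end{equation}
Let $\dot G$ be obtained from $\p_tG_1$ by replacing $\p_t^2u$ with $-\La^2u$. It is the image of $U_\pm$ under standard multipliers of order $1$. The difference $\p_tG-\dot G$ is $(G'(\bu)-G'(0))\cdot\p_t\bu$ plus a constant multiple of $F$. So Lemma \ref{moser}, \eqref{prod} and \eqref{F2} give
\begin{equation}\label{G}
\|G\|_{\sigma,q}+\|\p_tG\|_{\sigma-1,q}+\|\p_tU\|_{\sigma-1,q}\ls\mu,\qquad\|\p_tG-\dot G\|_{\sigma-1,q/2}\ls\mu^2 .
\end{equation}

\subsection{A class of operators}

Let $\cP^j$ be the class of finite sums of operators $T_a(g,\cdot)$, where $g$ is $U_\pm$ or one of the $G$'s, and $a$ is independent of time, supported in $\mathcal R$, and satisfies
\begin{equation}\label{class}
a\prec\w{\zeta_1}^3\w{\zeta_2}^j,\qquad\nabla_{\zeta_2}a\prec\w{\zeta_1}^4\w{\zeta_2}^{j-1}.
\end{equation}
By \eqref{adj}, $\cP^j$ is closed under adjoints and complex conjugation. Composition on either side with a standard multiplier of order $k$ maps $\cP^j$ into $\cP^{j+k}$.

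\begin{lem}\label{calc}
{\rm(i)} If $P\in\cP^0$ and $\tilde P$ is $P$ or $\p_tP$, then
\[
\|\tilde Pf\|_{L^2}\ls\mu\|f\|_{0,p},\qquad\|\tilde Pf\|_{0,p'}\ls\mu\|f\|_{L^2}.
\]
{\rm(ii)} Let $J$ be a product of an operator in $\cP^{j_1}$, an operator in $\cP^{j_2}$, and powers of $\La$, of total order $1$. Let $J'$ be the product of the same factors in another order. Then $(Jf,f')\equiv(J'f,f')$ for $f,f'\in\{v,\theta\}$.
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{multi} and \eqref{G}, since $\kappa+3=\sigma-1$.

For (ii), let the two operators be $T_{a_1}(g_1,\cdot)$ and $T_{a_2}(g_2,\cdot)$. Up to exchanging the indices, $Jf=T_c(g_1,g_2,f)$ with
\[
c(\zeta_1,\zeta_2,\zeta)=\w{\zeta+\zeta_1+\zeta_2}^{k_0}a_1(\zeta_1,\zeta+\zeta_2)\w{\zeta+\zeta_2}^{k_1}a_2(\zeta_2,\zeta)\w\zeta^{k_2},
\]
where $j_1+j_2+k_0+k_1+k_2=1$. The symbol $c_0=\w\zeta^{k_0+k_1+k_2}a_1(\zeta_1,\zeta)a_2(\zeta_2,\zeta)$ is the same for $J$ and $J'$. Both $c$ and $c_0$ vanish unless $|\zeta_1|+|\zeta_2|\le\w\zeta/2$. In that region the fundamental theorem of calculus and \eqref{class} give
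\[
c-c_0\prec(\w{\zeta_1}+\w{\zeta_2})\w{\zeta_1}^3\w{\zeta_2}^3+\w{\zeta_2}\w{\zeta_1}^4\w{\zeta_2}^3\ls\w{\zeta_1}^4\w{\zeta_2}^4 .
\]
The first term comes from the shifts in the powers of $\La$, and the second from the shift in $a_1$. Since $\kappa+4=\sigma$, Lemma \ref{multi} gives $\|T_{c-c_0}(g_1,g_2,f)\|_{0,p'}\ls\mu^2\rho$, which proves (ii).
\end{proof}

\subsection{Reformulation of the equation}

Define the real operators
\[
K=-\La^{-1}\p_j\Pi_{G^{jk}}\p_k\La^{-1}\in\cP^0,\qquad L=\Pi_{G^{0j}}\p_j+\p_j\Pi_{G^{0j}}\in\cP^1 .
\]
They satisfy $K^*=K$ and $L^*=-L$. Equation \eqref{KG} becomes
\begin{equation}\label{sys}
\p_t\theta=\La v,\qquad\p_tv=-\La\theta+mF,\qquad mF=-\La K\theta+Lv+f,
\end{equation}
where the last identity defines $f$. Explicitly,
\[
f=mQ+\big[m(G^{jk}\p_j\p_ku)-\p_j\Pi_{G^{jk}}\p_kmu\big]+\big[2m(G^{0j}\p_j\p_tu)-Lm\p_tu\big].
\]
Hence $f-mQ$ is a finite sum of terms $T_\beta(G,U_\pm)$ with
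\begin{equation}\label{beta}
\beta=\big(m(\zeta_1+\zeta_2)-\psi\,m(\zeta_2)\big)e_1(\zeta_2)+\psi\,m(\zeta_2)\,\zeta_1\cdot e_0(\zeta_2).
\end{equation}
Here and below, $e_j$ denotes a standard symbol of order $j$, possibly vector-valued. Where $\w{\zeta_1}\ll\w{\zeta_2}$ we have $\psi=1$, and
\begin{equation}\label{beta2}
\beta=\zeta_1\cdot\Big(e_1(\zeta_2)\int_0^1\nabla m(\zeta_2+\tau\zeta_1)\,d\tau+m(\zeta_2)e_0(\zeta_2)\Big).
\end{equation}
Elsewhere $\w{\zeta_2}\ls\w{\zeta_1}$, and the two are comparable on the support of $\psi$. By \eqref{mprop} we conclude that
\[
\beta\prec\w{\zeta_1}m(\zeta_2)+m(\zeta_1)\w{\zeta_2}.
\]
Let $f_2$ be $f$ with $G,Q$ replaced by $G_1,Q_2$. Lemmas \ref{multi} and \ref{moser} give
\begin{equation}\label{f}
\begin{aligned}
\|f\|_{L^2}&\ls\|G\|_{\sigma,q}\,\rho+\|G\|_{m,p}\,\mu+\|Q\|_{m,2}\ls\mu\rho,\\
\|f-f_2\|_{0,p'}&\ls\|G-G_1\|_{\sigma,q/2}\,\rho+\|G-G_1\|_{m,2}\,\mu+\|Q-Q_2\|_{m,p'}\ls\mu^2\rho .
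\end{aligned}
\end{equation}

Put $E^{(0)}=\|\cU\|_{L^2}^2+(K\theta,\theta)$, and let $\dot K$ be $K$ with $G$ replaced by $\dot G$. By \eqref{sys} and the symmetries of $K$ and $L$, and then by \eqref{f}, \eqref{G} and \eqref{tri},
\begin{equation}\label{E0}
\frac d{dt}E^{(0)}=2(f,v)+((\p_tK)\theta,\theta)\equiv2(f_2,v)+(\dot K\theta,\theta)
=\sum_\iota I_{c_\iota}(U_{\iota_1},U_{\iota_2},U_{\iota_3}).
\end{equation}
Up to factors $e_0(\zeta_i)$, each $c_\iota$ is a finite sum of symbols of the three types
\begin{equation}\label{types}
m(\zeta_3)^2,\qquad m(\zeta_3)\beta(\zeta_1,\zeta_2),\qquad e_1(\zeta_1)\,\psi\,m(\zeta_2)m(\zeta_3).
\end{equation}

On the plane $\sum\zeta_i=0$, let $M=\min\w{\zeta_i}$, $N=\max\w{\zeta_i}$ and $m_*=\max m(\zeta_i)$. For $\{i,j,k\}=\{1,2,3\}$, let $\nabla^{(i)}$ be the gradient in $\zeta_j$ with $\zeta_i$ fixed and $\zeta_k=-\zeta_i-\zeta_j$, and let $\psi_i=\psi(\zeta_i,\zeta_j)=\psi(\zeta_i,\zeta_k)$. On the support of $\psi_i$ we have $\w{\zeta_i}=M$ and $\w{\zeta_j}\approx\w{\zeta_k}\approx N$. On the support of $\psi_0:=1-\psi_1-\psi_2-\psi_3$ we have $M\approx N$.

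\begin{lem}\label{csym}
We have $c_\iota\prec Mm_*^2$. On the support of $\psi_i$, $i=1,2,3$, we also have $\nabla^{(i)}c_\iota\prec Mm_*^2/N$.
\end{lem}

\begin{proof}
Where $M\approx N$, the symbols \eqref{types} are $\prec Nm_*^2$, and every derivative gains a factor $N^{-1}$.

Suppose that $M=\w{\zeta_i}\ll N$. Then $\psi=1$ if $i=1$, and $\psi=0$ otherwise. The derivative $\nabla^{(i)}$ acts only on factors evaluated at frequencies of size $N$, so it gains $N^{-1}$. This settles the first and third types. For the second type with $i=1$ we use \eqref{beta2}. For $i=2,3$ that symbol equals $m(\zeta_3)^2e_1(\zeta_2)$. It is $\prec Mm_*^2$ if $i=2$. If $i=3$, it is $\prec(M/N)^{2\sigma}Nm_*^2\le Mm_*^2$ by \eqref{mprop}.
\end{proof}

\subsection{The cubic correction}

Put $a_\iota=c_\iota/(i\Phi_\iota)$. Lemmas \ref{phase} and \ref{csym} give $a_\iota\prec M^2m_*^2$. Define
\[
E^{(1)}=\re\sum_\iota I_{a_\iota}(U_{\iota_1},U_{\iota_2},U_{\iota_3}).
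\]
By \eqref{Ueq}, the linear flow multiplies $a_\iota$ by $-i\Phi_\iota$, which cancels the right side of \eqref{E0}. Thus
\begin{equation}\label{E01}
\frac d{dt}\big(E^{(0)}+E^{(1)}\big)\equiv\re\sum_\iota\big[I_{a_\iota}(F,U_{\iota_2},U_{\iota_3})+I_{a_\iota}(U_{\iota_1},F,U_{\iota_3})+I_{a_\iota}(U_{\iota_1},U_{\iota_2},F)\big].
\end{equation}
Split $a_\iota$ into the pieces $\psi_ia_\iota$, $0\le i\le3$. In the piece $\psi_ia_\iota$ we call slot $i$ \emph{low} (slot $1$ if $i=0$), and the other two slots \emph{high}.

\smallskip
{\bf Case 1: $F$ is in the low slot.}
By \eqref{tri} and \eqref{F2}, the term is $\ls\|F\|_{\kappa+2,q/2}\,\rho^2\ls\mu^2\rho^2$.

\smallskip
{\bf Case 2: $F$ is in a high slot, and either $i=0$ or the high slots have equal signs.}
In the first situation $M\approx N$, and in the second $|\Phi_\iota|\gtrsim N$. In both, $\psi_ia_\iota\prec M^3m_*^2/N$. By \eqref{tri} and \eqref{F2}, the term is
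\[
\ls\|U\|_{\kappa+3,q}\|F\|_{m/\La,2}\|U\|_{m,p}\ls\mu^2\rho^2 .
\]

{\bf Case 3: $F$ is in a high slot, $i\ge1$, and the high slots have opposite signs.}
Relabel the slots so that $i=1$, $\iota_2=+$ and $\iota_3=-$. Then
\[
I_{\psi_1a_\iota}(g,h_1,\bar h_2)=\big(T_{a^\sharp}(g,mh_1),mh_2\big),\qquad
a^\sharp=\frac{\psi\,c_\iota}{i\Phi_\iota\,m(\zeta_2)m(\zeta_1+\zeta_2)} .
\]
On $\mathcal R$ we have $\nabla_{\zeta_2}\Phi_\iota=\nabla\La(\zeta_2)-\nabla\La(\zeta_1+\zeta_2)\prec\w{\zeta_1}/\w{\zeta_2}$. Hence $\nabla_{\zeta_2}(1/\Phi_\iota)\prec\w{\zeta_1}^3/\w{\zeta_2}$ by Lemma \ref{phase}. Together with Lemma \ref{csym}, this shows that $a^\sharp$ satisfies \eqref{class} with $j=0$.

Let $P_0\in\cP^0$ be the sum of the operators $T_{a^\sharp}(U_{\iota_1},\cdot)$ over all pieces of this kind, and let $P=\frac12(P_0+P_0^*)$. Since $F$ is real, the terms of Case 3 add up to
\[
\re\big[(P_0mF,\cU)+(P_0\cU,mF)\big]=2\re(P\cU,mF).
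\]
Write $P=P_1+iP_2$ with real operators $P_1,P_2\in\cP^0$. Then $P_1^*=P_1$, $P_2^*=-P_2$ and $\re P\cU=P_1v+P_2\theta$. We insert \eqref{sys}. The contribution of $f$ is $\ls\|P\cU\|_{L^2}\|f\|_{L^2}\ls\mu^2\rho^2$, by Lemma \ref{calc}(i) and \eqref{f}. The three cases therefore reduce \eqref{E01} to
\begin{equation}\label{rest}
\frac d{dt}\big(E^{(0)}+E^{(1)}\big)\equiv2(P_1v+P_2\theta,\,Lv-\La K\theta).
\end{equation}

\subsection{The quartic correction}

The right side of \eqref{rest} still contains one derivative too many. Its diagonal terms are commutators, and Lemma \ref{calc}(ii) gives
\begin{align*}
2(P_1v,Lv)&=\big((P_1L-LP_1)v,v\big)\equiv0,\\
-2(P_2\theta,\La K\theta)&=\big((P_2\La K-K\La P_2)\theta,\theta\big)\equiv0 .
\end{align*}
Put $H=P_1K+P_2L\La^{-1}$. By the same lemma the mixed terms are
\[
-2(P_1v,\La K\theta)+2(P_2\theta,Lv)=-2\big((K\La P_1+P_2L)v,\theta\big)\equiv-2(H\La v,\theta).
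\]
We cancel them with $E^{(2)}=(H\theta,\theta)$. Since $\p_t\theta=\La v$ has no nonlinear term,
\[
\frac d{dt}E^{(2)}=((\p_tH)\theta,\theta)+(H\La v,\theta)+(H^*\La v,\theta).
\]
The first term is $\equiv0$ by Lemma \ref{calc}(i), because $H$ is a sum of products of two operators in $\cP^0$. Moreover $H^*=KP_1+\La^{-1}LP_2$ differs from $H$ only in the order of the factors. So $\frac d{dt}E^{(2)}\equiv2(H\La v,\theta)$ by Lemma \ref{calc}(ii). Hence $E_R=E^{(0)}+E^{(1)}+E^{(2)}$ satisfies \eqref{energy}.

Finally, Lemma \ref{calc}(i) and \eqref{tri} with $(p,q)=(2,\infty)$ give
\[
|(K\theta,\theta)|+|E^{(1)}|+|E^{(2)}|\ls\ve_1\|\cU\|_{L^2}^2 .
\]
Thus $E_R\approx\|U\|_{H^m}^2$, uniformly in $R$. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{The decay estimate}

Here $D=3$, and we take $\kappa=2$, $\sigma=6$, $\nu=5/4$ in \eqref{param}. By Theorem \ref{thm1} the solution is global and $\|U(t)\|_{H^{36}}\ls\ve$. Let $\ve_2=A\ve$ with $A$ large and $A^3\ve^2\le1$. Assume that on some interval $[0,T]$,
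\begin{equation}\label{boot2}
\|U(t)\|_{6,\infty}\le\lambda(t):=\ve_2\w t^{-1}.
\end{equation}
Then $\|\bu\|_{W^{4,\infty}}+\|\p_t\bu\|_{W^{3,\infty}}\ls\lambda$, by the Sobolev embedding and the equation. We shall prove $\|U(t)\|_{6,\infty}\ls(\ve+\ve_2^3)\w t^{-1}$ with a constant independent of $A$. By continuity, \eqref{boot2} then holds for all $t$, and \eqref{decay} follows.

\smallskip
{\bf Step 1: Weighted energy bounds.}
Let $\mathcal L=\p_t^2-\Delta+1-2G^{0j}\p_j\p_t-G^{jk}\p_j\p_k$ and $\mathcal E_k(\phi)=\|(\phi,\p_t\phi,\nabla\phi)\|_{H^k}$. Suppose that $k\le3$ and $\|\mathcal L\phi\|_{H^k}\ls\lambda\mathcal E_k(\phi)+h(t)$. The usual energy inequality for $\mathcal L$ then gives
\begin{equation}\label{lin}
\mathcal E_k(\phi)(t)\ls\w t^{C\ve_2}\Big(\mathcal E_k(\phi)(0)+\int_0^t\w\tau^{-C\ve_2}h(\tau)\,d\tau\Big).
\end{equation}

First take $k=3$ and $\phi=\omega u$, where $\omega=\w x/\w{\delta x}$ and $0<\delta\le1$. The derivatives of $\omega$ are bounded uniformly in $\delta$, and $\mathcal L\phi=\omega Q+[\mathcal L,\omega]u$. So \eqref{lin} applies with $h=\ve$. Letting $\delta\to0$, and using \eqref{xcomm} to pass between $\bu$ and $U$, we obtain
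\begin{equation}\label{xU}
\|\w x\bu\|_{H^3}+\|\w xU\|_{H^3}\ls\ve\w t .
\end{equation}

Next take $k=2$ and $\phi=\Omega u$, where $\Omega=t\p_j+x_j\p_t$, $j\in\{1,2\}$, is a Lorentz boost. By \eqref{xU} and the equation, $\mathcal E_2(\phi)$ is locally bounded and is $\ls\ve$ at $t=0$. Since $\Omega$ commutes with $\p_t^2-\Delta+1$, the function $\mathcal L\phi$ is a sum of $\Omega Q$ and of terms $(\Omega G)\p^2u$ and $G\p^2u$, where $\p$ denotes space-time derivatives. Also $\|\Omega\bu\|_{H^2}\ls\mathcal E_2(\phi)+\ve$. So \eqref{lin} applies with $h=\lambda\ve$. As $[x_j,\La]$ has order $0$, we get
\begin{equation}\label{OU}
\|\Omega\bu\|_{H^2}+\|\Omega U\|_{H^2}\ls\ve\w t^{1/10}.
\end{equation}

{\bf Step 2: Bounds for the cubic term.}
We claim that $\cC$ in \eqref{W} satisfies
\begin{equation}\label{Cb}
\begin{aligned}
\|\cC\|_{H^{34}}&\ls\ve_2^3\w t^{-2},&\qquad\|\Omega\cC\|_{L^2}&\ls\ve_2^3\w t^{-19/10},\\
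\|\w x\cC\|_{L^2}&\ls\ve_2^3\w t^{-1},&\|\w x^2\cC\|_{L^2}&\ls\ve_2^3\w t .
\end{aligned}
\end{equation}
The first bound is \eqref{C} with $q=\infty$. The term $F_3$ is a smooth function of $(\bu,\nabla\bu)$ vanishing to third order. It obeys the other three bounds by the chain rule, \eqref{xU}, \eqref{OU} and the embedding $H^2\subset L^\infty$. In the same way, and by \eqref{Fest},
\[
\|F\|_{3,\infty}\ls\lambda^2,\qquad\|\Omega F\|_{H^1}+\|\p_tF\|_{H^1}\ls\lambda\ve\w t^{1/10},\qquad\|\w xF\|_{H^1}\ls\lambda\ve\w t .
\]
For $b$ as in \eqref{b}, and also for its derivatives, Lemma \ref{multi} gives
\[
\|T_b(f,g)\|_{L^2}\ls\min\big(\|f\|_{H^1}\|g\|_{3,\infty},\ \|f\|_{3,\infty}\|g\|_{H^1}\big).
\]
By \eqref{xcomm},
\[
\Omega T_b(f,g)=T_b(\Omega f,g)+T_b(f,\Omega g)+T_{i\p_{\xi_{1,j}}b}(\p_tf,g)+T_{i\p_{\xi_{2,j}}b}(f,\p_tg).
\]
Placing the differentiated factor in $H^1$ proves the bound for $\Omega\cC$. For the last two bounds we use \eqref{xcomm} to move one power of $x$ onto $F$ and the second, if present, onto $U_\pm$. The results are $\ls\|\w xF\|_{H^1}\lambda$ and $\ls\|\w xF\|_{H^1}\|\w xU\|_{H^3}$ respectively. This proves \eqref{Cb}.

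\smallskip
{\bf Step 3: Localization of the profile.}
Let $\tau\ge1$ and $t_1,t_2\in[0,T]$ with $\tau\le1+t_1\le1+t_2\le2\tau$. Put $g=\int_{t_1}^{t_2}e^{it\La}\cC\,dt$. From $x_je^{it\La}=e^{it\La}(x_j+it\p_j\La^{-1})$ we obtain
\begin{gather*}
\|\w x^2e^{it\La}\cC\|_{L^2}\ls\w t^2\|\cC\|_{L^2}+\|\w x^2\cC\|_{L^2},\\
-ix_j\La e^{it\La}\cC=e^{it\La}\big(\Omega\cC-i[x_j,\La]\cC\big)-\p_t\big(e^{it\La}x_j\cC\big).
\end{gather*}
Integrating in time and using \eqref{Cb}, we find
\[
\|\w xg\|_{L^2}\ls\|\w x\La g\|_{L^2}\ls\ve_2^3\tau^{-9/10},\qquad\|\w x^2g\|_{L^2}\ls\ve_2^3\tau^2,\qquad\|g\|_{H^{34}}\ls\ve_2^3\tau^{-1}.
\]
Interpolation between $L^2$ and $H^{34}$ gives
\[
\|\chi_lg\|_{H^{17/2}}\le\w l^{-21/20}\big(\w l\|\chi_lg\|_{L^2}\big)^{9/20}\big(\w l^2\|\chi_lg\|_{L^2}\big)^{3/10}\|\chi_lg\|_{H^{34}}^{1/4}.
\]
Since $\w l^{-21/20}\in\ell^2(\ZZ^2)$, H\"older's inequality yields
\[
\|g\|_{17/2,1}\ls\ve_2^3\,\tau^{-81/200+3/5-1/4}=\ve_2^3\,\tau^{-11/200}.
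\]
This is summable over dyadic $\tau$. By \eqref{loc} and \eqref{Tb}, we also have $\|W(0)\|_{17/2,1}\ls\ve+\|U_0\|_{H^{10}}^2\ls\ve$. Hence $\|e^{it\La}W(t)\|_{17/2,1}\ls\ve+\ve_2^3$. Now \eqref{UW} and Lemma \ref{disp} give $\|U(t)\|_{6,\infty}\ls(\ve+\ve_2^3)\w t^{-1}$, as required. \qed

\subsection{Comparison with the $Z$-norm}\label{secZ}

Let $f_{k_1k_2}$, $k_1,k_2\ge-1$, be the inhomogeneous Littlewood-Paley pieces of $f$ in $x$ and $y$, and let $\varphi_j(x)$ be a dyadic partition of unity adapted to $|x|\approx2^j$. The norm used in \cite{LTY} is
\[
\|f\|_Z=\sup_{k_1,k_2}2^{9(k_1+k_2)}\Big(\|f_{k_1k_2}\|_{L^2}+\sum_{j\ge1}2^j\|\varphi_jf_{k_1k_2}\|_{L^2}\Big).
\]
The $j$-th annulus meets $O(2^{2j})$ unit cells. By the Cauchy-Schwarz inequality,
\[
\|f_{k_1k_2}\|_{0,1}+\|\w xf_{k_1k_2}\|_{L^2}\ls2^{-9(k_1+k_2)}\|f\|_Z .
\]
For $\gamma\ge0$, the operator $\La^\gamma$ acts on $f_{k_1k_2}$ as a multiplier with symbol $\prec2^{\gamma(k_1+k_2)}$. Lemma \ref{multi}, \eqref{xcomm} and summation over $k_1,k_2$ give $\|f\|_{\gamma,1}+\|\w xf\|_{H^\gamma}\ls\|f\|_Z$ for $0\le\gamma<9$. So the hypothesis of \cite[Theorem 1.1]{LTY} implies \eqref{loc}, up to a constant factor.

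\appendix

\section{Multilinear estimates}

\begin{proof}[Proof of Lemma \ref{multi}]
Put $w_i=\w\zeta^{\kappa+\gamma_i}$ for $i<k$, and $w_k=w$. The Fourier transform of $w_0T_a(h_1,\dots,h_k)$ is bounded pointwise by a constant times the convolution of $w|\hat h_k|$ with the functions $\w\zeta^{\gamma_i}|\hat h_i|$, $i<k$. Since $\kappa>D/2$, the latter have $L^1$ norms $\ls\|h_i\|_{H^{w_i}}$. Young's inequality gives
\begin{equation}\label{glob}
\|T_a(h_1,\dots,h_k)\|_{H^{w_0}}\ls\prod_{i=1}^k\|h_i\|_{H^{w_i}} .
\end{equation}
The same bound holds for every derivative of $a$.

Now let $h_i=\chi_{l_i}f_i$ and $l\in\ZZ^2$. Write $l-l_i=(l-x)+(x-l_i)$ and apply \eqref{xcomm} repeatedly. For any multi-indices $\alpha_i$, this expresses $\prod_i(l-l_i)^{\alpha_i}\,\chi_lT_a(h_1,\dots,h_k)$ as a fixed linear combination of terms
\[
(x-l)^{\beta_0}\chi_l\,T_{\p_\xi^\beta a}\big((x-l_1)^{\beta_1}\tilde\chi_{l_1}h_1,\dots,(x-l_k)^{\beta_k}\tilde\chi_{l_k}h_k\big).
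\]
All the factors depending on $x$ are translates of fixed test functions. So \eqref{glob} yields
\[
\|\chi_lT_a(h_1,\dots,h_k)\|_{H^{w_0}}\ls\prod_{i=1}^k\w{l-l_i}^{-3}\|\chi_{l_i}f_i\|_{H^{w_i}} .
\]
Sum over $l_1,\dots,l_k$. The right side becomes a product of $k$ convolutions with the sequence $\w l^{-3}\in\ell^1(\ZZ^2)$. The inequalities of H\"older and Young on $\ZZ^2$ and the nesting of the spaces $\ell^r$ finish the proof. None of them introduces a constant depending on the exponents.
\end{proof}

\section{Temporal decay estimate for the linear problem}

\begin{proof}[Proof of Lemma \ref{disp}]
By Lemma \ref{multi}, it suffices to bound $e^{-it\La}\La^{-2\nu}$ from $\|\cdot\|_{0,q'}$ to $\|\cdot\|_{0,q}$. Uniformly in $r$, the norm $\|\cdot\|_{0,r}$ is equivalent to the $\ell^r$ sum of the $L^2$ norms on the cells $(l+[0,1)^2)\times Y$. The case $q=2$ is trivial, so by the Riesz-Thorin theorem we may assume $q=\infty$. We may also assume $|t|\ge1$, since the $L^2$ bound covers $|t|\le1$.

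After a Fourier transformation in $y$, the operator $\La$ becomes $\La_b=(b^2-\Delta_x)^{1/2}$ with $b=\w\eta\ge1$. For $\re\tau>0$, the kernel of $e^{-\tau\La_b}$ on $\R^2$ is
\[
\mathcal K_\tau(x)=\frac{\tau(1+b\varrho)e^{-b\varrho}}{2\pi\varrho^3},\qquad\varrho=(\tau^2+|x|^2)^{1/2},\quad\re\varrho>0 .
\]
Indeed, for $\tau>0$ the kernel of $e^{-\tau\La_b}/(2\La_b)$ is the fundamental solution $e^{-b\varrho}/(4\pi\varrho)$ of $b^2-\Delta_{x,\tau}$ on $\R^3$. One differentiates in $\tau$ and continues analytically.

Let $\tau=h+it$ with $0<h\le1$. Then $\re\varrho\cdot\operatorname{Im}\varrho=ht$, so $|\varrho|^2\ge2h|t|$ and $\re\varrho\ge h|t|/|\varrho|$. Therefore $|e^{-b\varrho}|\ls(|\varrho|/(bh|t|))^j$ for $j=1,2$, and
\[
|\mathcal K_{h+it}|\ls\frac{|t|}{|\varrho|^3}\cdot\frac{|\varrho|}{bh|t|}+\frac{b|t|}{|\varrho|^2}\cdot\frac{|\varrho|^2}{(bht)^2}\ls\frac1{h^2|t|}.
\]
For $h>1$ we have $\mathcal K_{h+it}=\mathcal K_{h-1}*\mathcal K_{1+it}$, where $\mathcal K_{h-1}$ is positive with integral $e^{-(h-1)b}$. Hence $|\mathcal K_{h+it}|\ls e^{-h}/|t|$ in this range. Now
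\[
\La_b^{-2\nu}=\frac1{\Gamma(2\nu)}\int_0^\infty h^{2\nu-1}e^{-h\La_b}\,dh .
\]
Since $\nu>1$, the kernel of $e^{-it\La_b}\La_b^{-2\nu}$ is $O(|t|^{-1})$, uniformly in $b\ge1$. Plancherel's theorem in $y$ and Minkowski's inequality then give
\[
\|e^{-it\La}\La^{-2\nu}f\|_{0,\infty}\ls\|e^{-it\La}\La^{-2\nu}f\|_{L^\infty_xL^2_y}\ls|t|^{-1}\|f\|_{L^1_xL^2_y}\ls|t|^{-1}\|f\|_{0,1}.\qedhere
\]
\end{proof}

\end{document}
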